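\documentclass[english,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\allowdisplaybreaks

\begin{document}
\title{Hilbert--Schmidt and Eigenvalue Bounds for Fermionic $k$-Body Operators of Large Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Slater states are the only maximizers of the Hilbert--Schmidt norm of the $k$-body operator of $N$ fermions in $d$ modes whenever $1\le k\le N/2$ and $d\le N(1+\kappa k^{1/3})$, where $\kappa>0$ is universal. This confirms a conjecture of Carlen, Lieb and Reuvers for all large orders at any positive filling $N/d$, including orders proportional to $N$. At high filling it confirms the conjecture for all $k$ and $N$.

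In every dimension, finite or infinite, we show that this conjecture and Yang's conjecture on the largest eigenvalue both hold up to a factor $3\sqrt{k}$.
\end{abstract}

\section{Introduction}

Fix a separable Hilbert space $\h$ of dimension $d\le\infty$, and normalize the wedge product so that products of orthonormal vectors have norm one. For $\Phi\in\bigwedge^k\h$ let $c^*(\Phi)$ denote exterior multiplication by $\Phi$, with adjoint $c(\Phi)$. The $k$-body operator of a normalized $\Psi\in\bigwedge^N\h$ is the operator $\gamma_k^\Psi$ on $\bigwedge^k\h$ given by
\begin{equation}
\langle\Phi,\gamma_k^\Psi\Phi\rangle=\|c(\Phi)\Psi\|^2 .
\end{equation}
It is non-negative with trace $\binom Nk$.\footnote{The $2$-body operator of \cite{Chr24,Chr25} is twice ours.} By the Schmidt decomposition $\gamma_k^\Psi$ and $\gamma_{N-k}^\Psi$ have the same non-zero eigenvalues, so nothing is lost by assuming $k\le N/2$.\smallskip

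The Pauli principle limits how concentrated the spectrum of $\gamma_k^\Psi$ can be. Yang \cite{Yang62,Yang63} and Bell \cite{Bell} showed that $\|\gamma_k^\Psi\|_\op\le C_kN^{\lfloor k/2\rfloor}$. For $k=2$ Yang found the optimal bound, and Christiansen \cite{Chr25} refined it in terms of the structure of the eigenvector. The bound $\|\gamma_k^\Psi\|_\HS\le C_kN^{k/2}$ is due to Christiansen \cite{Chr24} for $k=2$ and to Visconti \cite{Vis} in general. Related entropy bounds are given in \cite{CLR,Lemm}.\smallskip

These estimates give the correct power of $N$ for fixed $k$, but in general not the correct constant. They do not determine the size of $\gamma_k^\Psi$ when $k$ grows with $N$, as happens when the particles are divided into two groups of comparable size. The present paper treats this regime.

\subsubsection*{Slater States and Pairing States}

There are two long-standing conjectures on the optimal bounds. If $\Psi=u_1\wedge\cdots\wedge u_N$ is a Slater state then $\gamma_k^\Psi$ is a projection. Carlen, Lieb and Reuvers \cite[Conjecture 2.5]{CLR} conjectured for $k=2$, and Reuvers \cite[Conjecture 5.10]{Reu} for all $k$, that these states maximize the Hilbert--Schmidt norm:
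\begin{equation}\label{eq:CLR}
\|\gamma_k^\Psi\|_\HS^2\le\binom Nk .
\end{equation}

Large eigenvalues come instead from pairing. Let $k,N,d$ be even and let $\omega=\sum_{i=1}^{d/2}u_{2i-1}\wedge u_{2i}$ for an orthonormal basis $(u_i)$. Then $\|\omega^{\wedge j}\|^2=(j!)^2\binom{d/2}{j}$. Taking $\Psi$ and $\Phi$ to be normalized powers of $\omega$ gives $\|\gamma_k^\Psi\|_\op\ge Y_{k,N,d}$, where
\begin{equation}\label{eq:Y}
Y_{k,N,d}=\frac{\binom{N/2}{k/2}\binom{(d-N+k)/2}{k/2}}{\binom{d/2}{k/2}},
\qquad
Y_{k,N,\infty}:=\lim_{d\to\infty}Y_{k,N,d}=\binom{N/2}{k/2}.
\end{equation}
Yang's conjecture states that no $N$-particle state has a larger eigenvalue (see \cite{Yang63,CLR,Luo} and \cite[Conjecture 5.6]{Reu}).

\subsection{Main Results}

The first theorem establishes \eqref{eq:CLR}, with a correction term that measures the correlation of $\Psi$.

\begin{thm}\label{thm:main}
There is a universal constant $\kappa>0$ with the following property. If $1\le k\le N/2$ and $d\le N(1+\kappa k^{1/3})$, then every normalized $\Psi\in\bigwedge^N\h$ satisfies
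\[
\|\gamma_k^\Psi\|_\HS^2\le\binom Nk\Big(1-\frac{\kappa}{N}\tr\big(\gamma_1^\Psi(1-\gamma_1^\Psi)\big)\Big).
\]
In particular \eqref{eq:CLR} holds, with equality only for Slater states.
\end{thm}

The last assertion uses the standard fact that $\gamma_1^\Psi$ is a projection only for Slater states. The hypothesis can be read in three ways:
\begin{itemize}
\item At any filling $N/d\ge\nu>0$, the conjecture holds for all orders $(\kappa\nu)^{-3}\le k\le N/2$. For $k$ proportional to $N$ the dimension may be as large as a multiple of $N^{4/3}$.
\item At filling $N/d\ge(1+\kappa)^{-1}$, the conjecture holds for every $k$ and $N$.
\item For given $d$ there are about $d^2/2$ pairs $(k,N)$ with $0<k<N\le d$. The conjecture holds for all but $O(d^{3/2})$ of them.
\end{itemize}
The correction term is optimal apart from the value of $\kappa$. Indeed, a superposition of two Slater states with mutually orthogonal orbitals gives equality with $\kappa$ replaced by $1$.

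\subsubsection*{A Bound Valid in Every Dimension}

With no condition on $d$, the conjecture \eqref{eq:CLR} is true after summation over $k$.

\begin{thm}\label{thm:gen}
Let $d\le\infty$ and let $\Psi\in\bigwedge^N\h$ be normalized. Then for all $z>0$
\[
\sum_{k=0}^Nz^k\|\gamma_k^\Psi\|_\HS^2\le(1+z)^N ,
\]
with equality for Slater states. Consequently $\|\gamma_k^\Psi\|_\HS^2\le e\sqrt k\binom Nk$ for $0<k<N$.
\end{thm}

\subsubsection*{The Largest Eigenvalue}

The same method comes equally close to Yang's conjecture, for all values of the parameters.

\begin{thm}\label{thm:yang}
Let $0<k<N<d<\infty$, and put $l=N-k$ and $m=d-N$. Then every normalized $\Psi\in\bigwedge^N\h$ satisfies
\[
\|\gamma_k^\Psi\|_\op^2\le\frac{(k+l)^{k+l}(k+m)^{k+m}(l+m)^{l+m}}{k^k\,l^l\,m^m\,d^d}.
\]
If $k$ and $N$ are even and $d$ is even or infinite, it follows that
\[
Y_{k,N,d}\le\sup_{\|\Psi\|=1}\|\gamma_k^\Psi\|_\op\le3\sqrt{\min\{k,l,m\}}\;Y_{k,N,d}.
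\]
\end{thm}

When $k,l,m$ are proportional to $d$, the number $Y_{k,N,d}$ grows exponentially in $d$. Pairing states thus have the optimal exponential rate at every filling.\smallskip

The two families of states exchange roles exactly at the Hilbert--Schmidt norm. To state this, let $\rho=\binom Nk^{-1}\gamma_k^\Psi$ and let $S_\alpha(\Psi)=(1-\alpha)^{-1}\log\tr\rho^\alpha$ be its R\'enyi entropy, defined by continuity at $\alpha=1$ and $\alpha=\infty$.

\begin{cor}\label{cor:renyi}
Let $d=\infty$, and let $k,N$ be even with $2\le k\le N/2$. Then, uniformly in $N$ and $\alpha$,
\[
\inf_{\|\Psi\|=1}S_\alpha(\Psi)=\vartheta(\alpha)\log\binom Nk+O(\log k),\qquad
\vartheta(\alpha)=\begin{cases}1&0<\alpha\le2,\\[2pt] \frac{\alpha}{2(\alpha-1)}&2\le\alpha\le\infty.\end{cases}
\]
\end{cor}

\subsubsection*{The Method and Its Limits}

We work with two copies of the system. The expectation of a rotation which mixes the copies is a sum of squares, and it is at most one by unitarity. The Cauchy--Schwarz inequality transfers this bound to two non-unitary operators (Proposition \ref{prop:compare}). One of them is the wedge product, which gives Theorem \ref{thm:yang}. The other controls the tails of the total spin associated with the copy index. Theorem \ref{thm:main} follows because, at positive filling, these tails decay faster than certain discrete Chebyshev polynomials grow.\smallskip

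Several ingredients have precedents. Output purities of bosonic channels were bounded through an operator on two copies in \cite{GLMSY}. Bravyi \cite{Bravyi} used the generator of the rotation to characterize fermionic Gaussian states. Christandl, Schuch and Winter \cite{CSW} bounded purities of antisymmetric states by combining representation theory on two copies with positivity under partial transposition. Propositions \ref{prop:low} and \ref{prop:high} adapt classical estimates for orthogonal polynomials \cite{Szego,Zaremba}.\smallskip

We do not prove \eqref{eq:CLR} in the dilute range $d>N(1+\kappa k^{1/3})$, and we do not remove the factor $3\sqrt{\min\{k,l,m\}}$ from Theorem \ref{thm:yang}.

\section{Proof of Theorem \ref{thm:main}}

In this section $d<\infty$, and $C$ denotes universal constants whose value may change. Choose an orthonormal basis $u_1,\dots,u_d$ of eigenvectors of $\gamma_1^\Psi$, with eigenvalues $n_1\ge\dots\ge n_d$. Write
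\[
c_i=c(u_i),\qquad\pi_{i,0}=c_ic_i^*,\qquad\pi_{i,1}=c_i^*c_i .
\]

On the Fock space of $\h\oplus\h$ put $a_i=c(u_i\oplus0)$ and $b_i=c(0\oplus u_i)$. If $A$ is a polynomial in the $c_i,c_i^*$, let $A^{(1)}$ and $A^{(2)}$ be the same polynomial in the $a_i,a_i^*$ and in the $b_i,b_i^*$. We set $\xi\otimes\eta=c^*(\xi)^{(1)}c^*(\eta)^{(2)}\Omega$, where $\Omega$ is the vacuum. The vectors $\xi,\eta$ will always have definite particle number, so that
\begin{equation}\label{eq:factor}
\langle\xi\otimes\eta,A^{(1)}B^{(2)}\,\xi\otimes\eta\rangle=\langle\xi,A\xi\rangle\langle\eta,B\eta\rangle .
\end{equation}
No sign appears here, as both sides vanish when $A$ or $B$ is odd.

\subsubsection*{Comparison with a Rotation}

For each mode $i$ let $\be_{i,0},\be_{i,1}$ be a basis of $\mathbb R^2$. Let $\theta_i\in(0,\pi)$ be the angle between these vectors and put $\Delta_i=|\det(\be_{i,0},\be_{i,1})|$. Define
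\[
A_{i,\mu}=\sum_{n=0}^1(\be_{i,n})_\mu\,\pi_{i,n}\quad(\mu=1,2),\qquad A_{i,3}=\sqrt{\Delta_i}\,c_i^*,\qquad A_{i,4}=\sqrt{\Delta_i}\,c_i ,
\]
and for $\boldsymbol\mu\in\{1,2,3,4\}^d$ let
\[
A_{\boldsymbol\mu}(\be)=A_{1,\mu_1}\cdots A_{d,\mu_d},\qquad
W(\be)=\prod_{i=1}^d\big(|\be_{i,0}|\pi_{i,0}+|\be_{i,1}|\pi_{i,1}\big).
\]
To an invertible real matrix $M=(M_{nn'})_{n,n'=0}^1$ we associate the operator
\[
K_M=\prod_{i=1}^d\Big(\sum_{n,n'=0}^1M_{nn'}\,\pi_{i,n}^{(1)}\pi_{i,n'}^{(2)}+\sqrt{|\det M|}\,(a_i^*b_i+b_i^*a_i)\Big).
\]

\begin{prop}\label{prop:compare}
With $\tilde\xi=W(\be)^{1/2}\xi$ we have
\begin{equation}\label{eq:squares}
\sum_{\boldsymbol\mu}|\langle\xi,A_{\boldsymbol\mu}(\be)\xi\rangle|^2
=\Big\langle\tilde\xi\otimes\tilde\xi,\prod_{i=1}^de^{\theta_i(a_i^*b_i-b_i^*a_i)}\,\tilde\xi\otimes\tilde\xi\Big\rangle
\le\langle\xi,W(\be)\xi\rangle^2 .
\end{equation}
If $\bff$ is a second family of bases and $M_{nn'}=\be_{i,n}\cdot\bff_{i,n'}$ for every $i$, then
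\begin{equation}\label{eq:compare}
|\langle\xi\otimes\eta,K_M\,\xi\otimes\eta\rangle|\le\langle\xi,W(\be)\xi\rangle\,\langle\eta,W(\bff)\eta\rangle .
\end{equation}
\end{prop}

\textbf{Proof:} Let $A_i,B_i$ be operators of the same parity which involve only the mode $i$. The product $A_i^{(1)}(B_i^*)^{(2)}$ is even, so it commutes with all operators of other modes. We can therefore nest these products without changing any sign:
\[
\prod_{i=1}^dA_i^{(1)}(B_i^*)^{(2)}=(A_1\cdots A_d)^{(1)}(B_d^*\cdots B_1^*)^{(2)} .
\]
Together with \eqref{eq:factor} this gives, for any signs $\varepsilon_1,\dots,\varepsilon_4$,
\begin{align}
&\Big\langle\xi\otimes\eta,\prod_{i=1}^d\Big(\sum_{\mu=1}^4\varepsilon_\mu A_{i,\mu}(\be)^{(1)}\big(A_{i,\mu}(\bff)^*\big)^{(2)}\Big)\xi\otimes\eta\Big\rangle\nonumber\\
&\qquad\qquad=\sum_{\boldsymbol\mu}\varepsilon_{\mu_1}\cdots\varepsilon_{\mu_d}\,\langle\xi,A_{\boldsymbol\mu}(\be)\xi\rangle\,\overline{\langle\eta,A_{\boldsymbol\mu}(\bff)\eta\rangle}.\label{eq:expand}
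\end{align}

Suppose first that all $\be_{i,n}$ are unit vectors. Take $\bff=\be$, $\eta=\xi$ and all signs positive. The $i$-th factor on the left of \eqref{eq:expand} is then
\[
1+(\cos\theta_i-1)\big(\pi_{i,0}^{(1)}\pi_{i,1}^{(2)}+\pi_{i,1}^{(1)}\pi_{i,0}^{(2)}\big)+\sin\theta_i\,(a_i^*b_i-b_i^*a_i)=e^{\theta_i(a_i^*b_i-b_i^*a_i)} .
\]
This operator is unitary, which proves \eqref{eq:squares}. The general case follows because $A_{\boldsymbol\mu}(\be)=W(\be)^{1/2}A_{\boldsymbol\mu}(\hat\be)W(\be)^{1/2}$, where $\hat\be$ consists of the normalized vectors.

For the second claim, note that $|\det M|=\Delta_i(\be)\Delta_i(\bff)$. With the signs $(+,+,+,-)$ the operator on the left of \eqref{eq:expand} is therefore $K_M$. Apply the Cauchy--Schwarz inequality to the right-hand side and use \eqref{eq:squares} twice. $\hfill\square$

\subsubsection*{The Spin Distribution of Two Copies}

The operators $S_+=\sum_ia_i^*b_i$, $S_-=S_+^*$ and $S_3=\frac12\sum_i(a_i^*a_i-b_i^*b_i)$ form a representation of $\mathfrak{su}(2)$. Let $\Pi_J$ be the projection onto total spin $J$. A vector $\psi\in\bigwedge^N\h\otimes\bigwedge^N\h$ has $S_3\psi=0$ and contains only the spins $J=0,\dots,N$. The zero-weight matrix elements of $SU(2)$ are the Legendre polynomials $P_J$, so
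\begin{align}
\langle\psi,e^{\theta(S_+-S_-)}\psi\rangle&=\sum_J\|\Pi_J\psi\|^2P_J(\cos2\theta),\label{eq:cos}\\
\langle\psi,e^{\epsilon(S_++S_-)}\psi\rangle&=\sum_J\|\Pi_J\psi\|^2P_J(\cosh2\epsilon).\label{eq:cosh}
\end{align}
We introduce the notation
\[
w_J=\|\Pi_J(\Psi\otimes\Psi)\|^2,\qquad x_J=\frac{J(J+1)}{N},\qquad\sigma=\frac1N\tr\big(\gamma_1^\Psi(1-\gamma_1^\Psi)\big).
\]

For $z>0$ take $\be_{i,0}=(1,0)$ and $\be_{i,1}=(1,\sqrt z)$. The four operators $A_{i,\mu}$ are then $1$, $z^{1/2}c_i^*c_i$, $z^{1/4}c_i^*$ and $z^{1/4}c_i$. Up to signs and powers of $z$, their products run once through all normal-ordered monomials. Hence \eqref{eq:squares} and \eqref{eq:cos} give
\begin{equation}\label{eq:gen}
\sum_{k=0}^Nz^k\|\gamma_k^\Psi\|_\HS^2=(1+z)^N\sum_{J=0}^Nw_JP_J\Big(\frac{1-z}{1+z}\Big).
\end{equation}
The coefficient of $z^N$ reads $1=\sum_J(-1)^Jw_J$. The coefficient of $z$ reads $\tr\big((\gamma_1^\Psi)^2\big)=N-\sum_Jw_JJ(J+1)$. Since $\sum_Jw_J=1$, we conclude that
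\begin{equation}\label{eq:mean}
w_J=0\ \text{ for odd }J,\qquad\sum_Jw_Jx_J=\sigma .
\end{equation}

Define $Q_J(k)$ by the expansion
\begin{equation}\label{eq:Qdef}
P_J(1-2t)=\sum_{k=0}^NQ_J(k)\binom Nkt^k(1-t)^{N-k}.
\end{equation}
These are the discrete Chebyshev polynomials. Setting $t=z/(1+z)$ and comparing with \eqref{eq:gen}, we find
\begin{equation}\label{eq:HSQ}
\binom Nk^{-1}\|\gamma_k^\Psi\|_\HS^2=\sum_{J=0}^Nw_JQ_J(k).
\end{equation}
Unlike $P_J(1-2t)$, the numbers $Q_J(k)$ can be exponentially large, so we need to control the tails of $(w_J)$. The control must be proportional to $\sigma$, because Slater states give equality in Theorem \ref{thm:main}.

From now on let $2\le N<d$, the case $d=N$ being trivial. Put
\[
\lambda=\min\Big\{1,\frac{4(d-N)}{N}\Big\},\qquad G(y)=y^N\exp\Big(-\frac{N^2}{4d}(1-y^{-2})\Big)\quad(y\ge1).
\]
As $1-y^{-2}\le2\log y$, we have $G(y)\ge y^{N/2}$.

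\begin{prop}\label{prop:tails}
For every $y\ge1$,
\[
\sum_Jw_Jx_J^2\le C\lambda\sigma\qquad\text{and}\qquad\sum_{J:\,x_J>1/2}w_JP_J(y)\le C\lambda\sigma\,G(y).
\]
\end{prop}

\textbf{Proof:} Let $\mathcal P(y)=\sum_JP_J(y)\Pi_J$ and $\mathcal M=\sum_{i>N}c_i^*c_i$. On $\bigwedge^N\h$ we also have $\mathcal M=\sum_{i\le N}c_ic_i^*$. We first show that for all $\xi,\eta\in\bigwedge^N\h$
\begin{align}
\langle\xi\otimes\eta,\mathcal P(y)\,\xi\otimes\eta\rangle&\le\langle\xi,y^{\mathcal M}\xi\rangle\langle\eta,y^{\mathcal M}\eta\rangle,\label{eq:near}\\
\langle\xi\otimes\eta,\mathcal P(y)\,\xi\otimes\eta\rangle&\le G(y)\|\xi\|^2\|\eta\|^2.\label{eq:far}
\end{align}
We may assume $y=\cosh2\epsilon$ with $\epsilon>0$. By \eqref{eq:cosh} the left-hand sides equal the expectation of $e^{\epsilon(S_++S_-)}$. This operator is $K_M$ with $M_{00}=M_{11}=1$ and $M_{01}=M_{10}=\cosh\epsilon$. For arbitrary real $\tau_i$, the vectors
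\begin{align*}
\be_{i,n}&=\big(\cosh(n\epsilon-\tau_i),\ \sinh(n\epsilon-\tau_i)\big),\\
\bff_{i,n}&=\big(\cosh(n\epsilon-\tau_i),\ -\sinh(n\epsilon-\tau_i)\big)
\end{align*}
satisfy $\be_{i,n}\cdot\bff_{i,n'}=M_{nn'}$ and $|\be_{i,n}|^2=|\bff_{i,n}|^2=\cosh(2n\epsilon-2\tau_i)$.

If $\tau_i=\epsilon$ for $i\le N$ and $\tau_i=0$ for $i>N$, then $W(\be)=W(\bff)=y^{\mathcal M}$ on $\bigwedge^N\h$. In this case \eqref{eq:compare} is \eqref{eq:near}. Next take all $\tau_i$ equal to the solution $\tau$ of $\tanh2\tau=\frac N{2d}\tanh2\epsilon$. With $\beta=\tanh^22\epsilon=1-y^{-2}$, the constant in \eqref{eq:compare} is
\[
\cosh(2\tau)^{d-N}\cosh(2\epsilon-2\tau)^N=y^N\Big(1-\frac{N\beta}{2d}\Big)^N\Big(1-\frac{N^2\beta}{4d^2}\Big)^{-d/2}\le G(y).
\]
Here we used $(1-v)^{-1/2}\le e^v$ for $0\le v\le\frac14$. This proves \eqref{eq:far}.\smallskip

We now bring in the factor $\sigma$. Since the $n_i$ are decreasing,
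\begin{equation}\label{eq:M}
N\sigma=\sum_in_i(1-n_i)\ge n_N\sum_{i\le N}(1-n_i)+(1-n_N)\sum_{i>N}n_i=\langle\Psi,\mathcal M\Psi\rangle .
\end{equation}
Let $D=\lambda N/4$, $\Psi_<=\mathbf 1(\mathcal M\le D)\Psi$ and $\Psi_>=\Psi-\Psi_<$. Convexity gives $y^j-1\le jD^{-1}y^D$ for $0\le j\le D$. By \eqref{eq:near} and \eqref{eq:M},
\begin{align}
\langle\Psi_<\otimes\Psi_<,(\mathcal P(y)-1)\Psi_<\otimes\Psi_<\rangle
&\le\langle\Psi_<,y^{\mathcal M}\Psi_<\rangle^2-\|\Psi_<\|^4\nonumber\\
&\le2y^D\langle\Psi_<,(y^{\mathcal M}-1)\Psi_<\rangle\le\frac{8\sigma}{\lambda}\,y^{\lambda N/2}.\label{eq:nearpart}
\end{align}

The expansion $P_J(y)=\sum_{j=0}^J\binom Jj\binom{J+j}j\big(\frac{y-1}2\big)^j$ has non-negative coefficients. Remove its first two terms and set
\[
R_J(y)=P_J(y)-1-\tfrac12Nx_J(y-1)\ge0,\qquad\mathcal R(y)=\sum_JR_J(y)\Pi_J .
\]
Only powers $j\ge2$ remain. As $0<\lambda\le1$, Bernoulli's inequality gives
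\[
R_J(y)\le\lambda^2\Big(P_J\Big(1+\frac{y-1}{\lambda}\Big)-1\Big)\le\lambda^2\big(P_J(y^{1/\lambda})-1\big).
\]
By \eqref{eq:nearpart} at the point $y^{1/\lambda}$, the expectation of $\mathcal R(y)$ in $\Psi_<\otimes\Psi_<$ is at most $8\lambda\sigma y^{N/2}\le8\lambda\sigma G(y)$.

If $\lambda<1$ then $D=d-N$, so $\Psi_>=0$. If $\lambda=1$ then $\|\Psi_>\|^2\le4\sigma$ by \eqref{eq:M}. In both cases \eqref{eq:far} bounds the expectations of $\mathcal R(y)$ in $\Psi_<\otimes\Psi_>$ and in $\Psi_>\otimes\Psi$ by $4\lambda\sigma G(y)$. These three vectors add up to $\Psi\otimes\Psi$, and $\mathcal R(y)\ge0$. Therefore
\begin{equation}\label{eq:R}
\sum_Jw_JR_J(y)\le3(8+4+4)\lambda\sigma\,G(y).
\end{equation}

For $J\ge2$ the term $j=2$ shows that $R_J(1+N^{-1})\ge x_J^2/24$. As $w_1=0$ and $G(1+N^{-1})\le e$, the first claim follows from \eqref{eq:R}. For $x_J>\frac12$ we have
\[
P_J(y)\le x_J^2\big(4+N(y-1)\big)+R_J(y)\le4x_J^2\,G(y)+R_J(y).
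\]
The second claim now follows from the first and \eqref{eq:R}. $\hfill\square$

\subsubsection*{Estimates for the Discrete Chebyshev Polynomials}

For small spins we need a strict form of the inequality $|Q_J(k)|\le1$ of Zaremba \cite{Zaremba}. We obtain it by a discrete version of Sonin's monotonicity argument.

\begin{prop}\label{prop:low}
If $x_J\le\frac12$ and $1\le k\le N/2$, then $|Q_J(k)|\le1-x_J/8$.
\end{prop}

\textbf{Proof:} The case $J=0$ is trivial, so let $J\ge1$. Then $N\ge4$. Write $Q=Q_J$, $X=J(J+1)$ and $x=X/N$. Put
\[
p_j=j(N-j+1),\qquad v_j=p_j\big(Q(j)-Q(j-1)\big),\qquad v_0=0 .
\]
The function $f(t)=P_J(1-2t)$ solves $(t(1-t)f')'=-Xf$. Inserting \eqref{eq:Qdef} gives
\[
v_{j+1}-v_j=-XQ(j)\quad(0\le j<N),\qquad Q(0)=1 .
\]
For $1\le j\le N$ we have $p_j\ge N>X$, so we can define
\[
E_j=\frac{4p_j}{4p_j-X}\Big(Q(j)Q(j-1)+\frac{v_j^2}{Xp_j}\Big).
\]
By the recursion, the brackets in $E_j$ and $E_{j+1}$ equal $Q(j)^2+v_jv_{j+1}/(Xp)$ with $p=p_j$ and $p=p_{j+1}$, respectively. Also $4v_jv_{j+1}=(v_j+v_{j+1})^2-X^2Q(j)^2$. It follows that
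\[
E_j=Q(j)^2+\frac{(v_j+v_{j+1})^2}{X(4p_j-X)},\qquad E_{j+1}=Q(j)^2+\frac{(v_j+v_{j+1})^2}{X(4p_{j+1}-X)} .
\]
Since $p_{j+1}-p_j=N-2j$, we get $Q(j)^2\le E_{j+1}\le E_j$ for $1\le j\le N/2$. Thus $Q(k)^2\le E_2$.

Finally $Q(1)=1-x$, $v_1+v_2=-X(3-x)$ and $4p_2\ge6N$, so
\[
E_2\le(1-x)^2+\frac{x(3-x)^2}{6-x}\le(1-x)^2+\frac{x(3-x)}2=1-\frac{x(1-x)}{2}\le1-\frac x4 .
\]
Taking the square root proves the claim. $\hfill\square$\medskip

For large spins we compare $Q_J(k)$ with the quantities in Proposition \ref{prop:tails}. The small factor comes from Bernstein's inequality for Legendre polynomials, used at complex arguments.

\begin{prop}\label{prop:high}
Let $x_J>\frac12$ and $1\le k\le N/2$. For $|\varphi|<\pi$ define $y_\varphi\ge1$ by $1-y_\varphi^{-2}=4\frac kN\big(1-\frac kN\big)\sin^2\frac\varphi2$. Then
\[
|Q_J(k)|\le C\sqrt k\int_{-\pi}^{\pi}\big(|\varphi|+k^{-1/2}\big)^{1/2}\,y_\varphi^{-N}P_J(y_\varphi)\,d\varphi .
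\]
\end{prop}

\textbf{Proof:} Let $g_j=4^{-j}\binom{2j}j$. This sequence is decreasing and log-convex, and $\frac12\le g_j\sqrt{j+1}\le1$. The generating function of the Legendre polynomials gives
\[
P_J\Big(\frac{q+q^{-1}}2\Big)=q^{-J}F(q^2),\qquad F(w)=\sum_{j=0}^Jg_jg_{J-j}\,w^j,\qquad F(1)=1 .
\]
We claim that for $|w|\le1$, $w\neq1$, and $\delta=1-|w|+J^{-1}$,
\begin{equation}\label{eq:bernstein}
|F(w)|\le\frac{C}{\sqrt{J|1-w|}},\qquad F(|w|)\ge\frac{1}{C\sqrt{J\delta}} .
\end{equation}

For the upper bound let $n=\lceil|1-w|^{-1}\rceil$, so that $n\le3|1-w|^{-1}$. If $n>J/2$, it suffices that $|F(w)|\le1$. Otherwise, the terms with $j<n$ or $j>J-n$ contribute at most $C\sqrt{n/J}$. The remaining coefficients first decrease and then increase, and they are at most $C/\sqrt{nJ}$. Any sum of consecutive powers of $w$ has modulus at most $2/|1-w|$. Summation by parts thus bounds the remaining terms by $C/(|1-w|\sqrt{nJ})$, and the upper bound follows.

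For the lower bound let $n=\lfloor1/(2\delta)\rfloor\le J/2$. Then $|w|^j\ge1-j\delta\ge\frac12$ for $j\le n$. Hence $F(|w|)\ge\frac12(n+1)g_ng_J$, which gives the second part of \eqref{eq:bernstein}.\smallskip

Now let $r=k/(N-k)\le1$ and $z=re^{i\varphi}$. Choose the root with $\operatorname{Im}\sqrt z\ge0$ and put $q=(1+i\sqrt z)/(1-i\sqrt z)$. Direct computation gives $0<|q|\le1$ and
\begin{gather*}
\frac{q+q^{-1}}2=\frac{1-z}{1+z},\qquad\frac{|q|+|q|^{-1}}2=\frac{1+r}{|1+z|}=y_\varphi,\\
|1-q^2|=\frac{4\sqrt r}{|1-i\sqrt z|^2}\ge\sqrt r,\qquad\frac{1-|q|^2}{|1-q^2|}=\Big|\sin\frac\varphi2\Big| .
\end{gather*}
The assumption $x_J>\frac12$ implies $J\ge\frac12\sqrt N$, so $J\sqrt r\ge\frac12\sqrt k$. By \eqref{eq:bernstein} with $w=q^2$,
\begin{equation}\label{eq:complex}
\Big|P_J\Big(\frac{1-z}{1+z}\Big)\Big|\le C\big(|\varphi|+k^{-1/2}\big)^{1/2}P_J(y_\varphi).
\end{equation}

By \eqref{eq:Qdef}, $\binom NkQ_J(k)$ is the coefficient of $z^k$ in the polynomial $(1+z)^NP_J\big(\frac{1-z}{1+z}\big)$. Cauchy's formula therefore gives
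\[
\binom Nk|Q_J(k)|\le\frac{(1+r)^N}{r^k}\int_{-\pi}^\pi y_\varphi^{-N}\Big|P_J\Big(\frac{1-z}{1+z}\Big)\Big|\frac{d\varphi}{2\pi}.
\]
The function $s(n)=n!\,(e/n)^n$ is increasing, and $s(n)\le e\sqrt n$. Hence
\begin{equation}\label{eq:stirling}
\frac{(1+r)^N}{r^k}=\frac{N^N}{k^k(N-k)^{N-k}}=\frac{s(k)s(N-k)}{s(N)}\binom Nk\le e\sqrt k\binom Nk .
\end{equation}
Inserting \eqref{eq:complex} and \eqref{eq:stirling} completes the proof. $\hfill\square$\medskip

It remains to combine the estimates in \eqref{eq:HSQ}. For $k\le N/2$ and $|\varphi|<\pi$ we have
\[
y_\varphi^{-N}G(y_\varphi)\le\exp\Big(-\frac{Nk\varphi^2}{2\pi^2d}\Big).
\]
This Gaussian has width of order $\sqrt{d/(Nk)}\ge k^{-1/2}$. Propositions \ref{prop:tails} and \ref{prop:high} thus give
\begin{equation}\label{eq:highsum}
\sum_{J:\,x_J>1/2}w_J|Q_J(k)|\le C\lambda\sigma\sqrt k\Big(\frac{d}{Nk}\Big)^{3/4}\le C\sigma\Big(\frac{d-N}{Nk^{1/3}}\Big)^{3/4}.
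\end{equation}
The last step uses $\min\{1,4h\}(1+h)^{3/4}\le(5h)^{3/4}$ with $h=(d-N)/N$.

For the other spins, Proposition \ref{prop:low} gives
\begin{equation}\label{eq:lowsum}
\sum_{J:\,x_J\le1/2}w_JQ_J(k)\le1-\frac18\sum_Jw_J\min\{1,x_J\}.
\end{equation}
We have $x^2\le\min\{1,x\}(x+x^2)$ for $x\ge0$. By \eqref{eq:mean}, the Cauchy--Schwarz inequality and Proposition \ref{prop:tails},
\[
\sigma^2\le\Big(\sum_Jw_J\min\{1,x_J\}\Big)\Big(\sum_Jw_J(x_J+x_J^2)\Big)\le C\sigma\sum_Jw_J\min\{1,x_J\}.
\]
The sum on the right of \eqref{eq:lowsum} is therefore at least $\sigma/C$. Adding \eqref{eq:highsum} and \eqref{eq:lowsum}, we find universal constants $\kappa_0,C_0>0$ such that
\begin{equation}
\binom Nk^{-1}\|\gamma_k^\Psi\|_\HS^2\le1-\sigma\Big(\kappa_0-C_0\Big(\frac{d-N}{Nk^{1/3}}\Big)^{3/4}\Big).
\end{equation}
Theorem \ref{thm:main} follows for any $\kappa>0$ with $\kappa+C_0\kappa^{3/4}\le\kappa_0$.

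\section{Proof of Theorems \ref{thm:gen} and \ref{thm:yang}}

States involving finitely many modes are dense, and $\gamma_k^\Psi$ depends continuously on $\Psi$ in trace norm. It is therefore enough to prove the upper bounds for $d<\infty$.

Since $|P_J|\le1$ on $[-1,1]$, the first inequality of Theorem \ref{thm:gen} follows from \eqref{eq:gen}. For Slater states it is an equality by the binomial theorem. To get the second inequality, keep only the $k$-th term, take $z=k/(N-k)$ and use \eqref{eq:stirling}.\smallskip

For Theorem \ref{thm:yang} we use that
\[
\|\gamma_k^\Psi\|_\op=\sup_{\xi,\eta}|\langle\Psi,\xi\wedge\eta\rangle|^2\le\sup_{\xi,\eta}\|\xi\wedge\eta\|^2 ,
\]
where $\xi\in\bigwedge^k\h$ and $\eta\in\bigwedge^l\h$ are normalized. The first claim is then a consequence of the next proposition.

\begin{prop}
Let $k,l,m\ge1$, $N=k+l$ and $d=N+m$. For normalized $\xi\in\bigwedge^k\h$ and $\eta\in\bigwedge^l\h$,
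\[
\|\xi\wedge\eta\|^4\le\frac{(k+l)^{k+l}(k+m)^{k+m}(l+m)^{l+m}}{k^k\,l^l\,m^m\,d^d}.
\]
\end{prop}

\textbf{Proof:} The map $T:\xi\otimes\eta\mapsto\xi\wedge\eta$ is the second quantization of $u\oplus v\mapsto u+v$. Hence $T^*T$ is the second quantization of $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. On the two copies of a single mode it acts as $1$ on the empty state, as this matrix on the singly occupied states, and as $0$ on the doubly occupied state. That is, $T^*T=K_M$ with
\[
M_{00}=M_{01}=M_{10}=1,\qquad M_{11}=0 .
\]
We apply \eqref{eq:compare} with the following vectors in every mode:
\[
\be_0=\Big(\frac{\zeta k}N,1\Big),\quad\be_1=(\zeta,0),\quad\bff_0=\Big(\frac1\zeta,\frac lN\Big),\quad\bff_1=(0,1),\qquad\zeta=\sqrt{\frac{mN^2}{kld}} .
\]
They satisfy $\be_n\cdot\bff_{n'}=M_{nn'}$ and
\[
|\be_0|^2=\frac{N(l+m)}{ld},\qquad|\bff_0|^2=\zeta^{-2}\,\frac{N(k+m)}{kd}.
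\]
Consequently
\[
\|\xi\wedge\eta\|^4\le|\be_0|^{2(l+m)}\zeta^{2k}|\bff_0|^{2(k+m)}
=\Big(\frac{N(l+m)}{ld}\Big)^{l+m}\Big(\frac{N(k+m)}{kd}\Big)^{k+m}\Big(\frac{kld}{mN^2}\Big)^m ,
\]
which simplifies to the stated bound. $\hfill\square$\medskip

Now let $k,l,m$ be even. The lower bound in Theorem \ref{thm:yang} is \eqref{eq:Y}. By Stirling's inequalities $\sqrt{2\pi n}\le s(n)\le e^{1/12}\sqrt{2\pi n}$, the ratio of our upper bound on $\|\gamma_k^\Psi\|_\op$ to $Y_{k,N,d}$ is
\[
\frac{s(\frac k2)\,s(\frac l2)\,s(\frac m2)\,s(\frac d2)}{s(\frac{k+l}2)\,s(\frac{k+m}2)\,s(\frac{l+m}2)}
\le e^{1/3}\sqrt{\frac{\pi\,klmd}{(k+l)(k+m)(l+m)}}\le3\sqrt{\min\{k,l,m\}} .
\]
The last step uses $(k+l)(k+m)(l+m)\ge lmd$ and the symmetry in $k,l,m$. Letting $d\to\infty$ covers the infinite-dimensional case, and Theorem \ref{thm:yang} is proved.\smallskip

We finish with Corollary \ref{cor:renyi}. Theorem \ref{thm:gen} gives $S_2\ge\log\binom Nk-\log(e\sqrt k)$. For $\alpha\le2$ we have $S_\alpha\ge S_2$, while Slater states have $S_\alpha=\log\binom Nk$.

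For $\alpha\ge2$, monotonicity of the Schatten norms gives
\[
\frac{\alpha}{2(\alpha-1)}\,S_2\le S_\alpha\le\frac{\alpha}{\alpha-1}\,S_\infty .
\]
The first inequality is the required lower bound. For the upper bound, \eqref{eq:Y} and \eqref{eq:stirling}, the latter applied to $N/2$ and $k/2$, show that
\[
\sup_{\|\Psi\|=1}\|\gamma_k^\Psi\|_\op\ge\binom{N/2}{k/2}\ge\frac1{e\sqrt k}\Big(\frac{N^N}{k^k(N-k)^{N-k}}\Big)^{1/2}\ge\frac1{e\sqrt k}\binom Nk^{1/2}.
\]
Hence $\inf_\Psi S_\infty\le\frac12\log\binom Nk+\log(e\sqrt k)$, which proves the corollary.

\end{document}
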